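# Normality of Divisor-Sum Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract**

Write $s(n)$ for the sum of the proper divisors of $n$. For an infinite set $A$ of integers greater than 1, the base-$k$ *divisor-sum sequence* $S_k(A)$ lists the base-$k$ expansions of the values $s(a)$, $a\in A$, in increasing order of $a$. Our results are as follows.

1. The sequence $s(2)s(3)s(4)\cdots$ is normal in every base, a statement left open by Pollack and Vandehey in 2013. More generally, $S_k(A)$ is normal whenever $A$ is a set of composite numbers of lower zeta-dimension 1. No smaller dimension suffices.

2. A finite-state gambler facing unfair payoffs can break even on the digits of $s(n)$ for at most $x^{1-\delta}$ composite $n\le x$. In particular, at most $x^{1-\delta}$ of these values $s(n)$ omit a digit. The previous bound was $O(x\exp(-c\sqrt{\log x}))$.

3. The Erdős–Granville–Pomerance–Spiro conjecture, that sets of density zero have $s$-preimages of density zero, holds for all sets of zeta-dimension less than $7/13$. The previous threshold was $1/2$.

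## 1 Introduction

A sequence over $\Sigma_k=\{0,\dots,k-1\}$ is *normal* if each string of length $\ell$ occurs in it with limiting frequency $k^{-\ell}$. This property also has a computational description. The *finite-state dimension* $\dim_{\rm FS}(S)$ of Dai, Lathrop, Lutz, and Mayordomo [7] measures how unfair the payoffs can be while a finite automaton still gets rich by betting on $S$. The normal sequences are exactly those of finite-state dimension 1 [23, 4].

The classical examples are concatenations. Champernowne [5] concatenated the positive integers in 1933. Copeland and Erdős [6] showed in 1946 that any sufficiently dense set, such as the primes, will do. Davenport and Erdős [8] treated polynomial values in 1952. The relevant measures of density for a set $A\subseteq\mathbb Z^+$ are its *lower zeta-dimension* and its *zeta-dimension*,
$$\dim_\zeta(A)=\liminf_{x\to\infty}\frac{\log|A\cap[1,x]|}{\log x},\qquad \mathrm{Dim}_\zeta(A)=\limsup_{x\to\infty}\frac{\log|A\cap[1,x]|}{\log x}.$$
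Gu, Lutz, and Moser [13] proved that the concatenation of the elements of $A$ has finite-state dimension at least $\dim_\zeta(A)$. Their idea is that a gambler's capital factors over the concatenated blocks, that the blocks on which it can win are very few, and that a dense set must therefore consist mostly of losing blocks.

Pollack and Vandehey [21] carried the Copeland–Erdős method over to arithmetic functions. They showed that $f(1)f(2)f(3)\cdots$ is normal if $f$ satisfies mild growth conditions and
$$\mathrm{Dim}_\zeta(B)<1\ \Longrightarrow\ f^{-1}(B)\text{ has density zero}.\tag{1.1}$$
This covers every composition of Euler's $\varphi$, the divisor sum $\sigma$, and Carmichael's $\lambda$. Their paper closes by asking about the sum of proper divisors, $s(n)=\sigma(n)-n$, whose decimal sequence is
$$1\;1\;3\;1\;6\;1\;7\;4\;8\;1\;16\;1\;10\;9\;15\cdots.\tag{1.2}$$
They could not verify (1.1) for $s$, and so the normality of (1.2) remained undecided.

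For $f=s$, condition (1.1) is a case of the conjecture of Erdős, Granville, Pomerance, and Spiro [9] that $s^{-1}(B)$ has density zero whenever $B$ does. The best general result, due to Pollack, Pomerance, and Thompson [20], covers sets with at most $x^{1/2+o(1)}$ elements up to $x$. The digits of $s(n)$ have also been studied directly. Benli, Cesana, Dartyge, Dombrowsky, and Thompson [1] showed that almost every $s(n)$ uses every digit. In 2026, Benli, Dartyge, Dombrowsky, Pollack, and Thompson [2] found every digit among the leading digits, and also among the trailing digits, of almost every $s(n)$. They also bounded by
$$O\big(x\exp(-c\sqrt{\log x})\big)\tag{1.3}$$
the number of composite $n\le x$ for which $s(n)$ omits a given nonzero digit. (Primes must be excluded, since $s(p)=1$.)

We prove that (1.2) is normal, and that the full Copeland–Erdős theorem holds for $s$. Let $S_k(A)$ be the concatenation of the base-$k$ expansions of $s(a)$, $a\in A$, in increasing order of $a$. Then, for every set $A$ of composite numbers,
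$$\dim_\zeta(A)=1\ \Longrightarrow\ \dim_{\rm FS}(S_k(A))=1,\tag{1.4}$$
and the hypothesis cannot be weakened to $\dim_\zeta(A)>\alpha$ for any $\alpha<1$. The estimate behind (1.4) replaces (1.3) by $x^{1-\delta}$. We also prove that
$$\mathrm{Dim}_\zeta(B)<\tfrac7{13}\ \Longrightarrow\ s^{-1}(B)\text{ has density zero}.\tag{1.5}$$
We do not prove (1.1) for $s$ in the remaining range of dimensions. The proof of (1.4) avoids it.

The way around (1.1) is to apply the argument of [13] *inside* each value $s(n)$. We cut its expansion into a bounded number of windows, each a small fixed fraction of $\log n$ in length. The gambler's capital factors over these windows, and few strings are winning windows. We then show that each window of $s(n)$, away from the two ends, is spread over essentially all strings of its length. Exponential sums give this, as they do for polynomials in [8]. The delicate case is that of integers with many small prime factors, which we handle by a sum-product argument for the graph of $\sigma$. The separate proof of (1.5) uses the sum-difference method of Katz and Tao [17, 18].

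Section 2 fixes notation and states the results that we quote. Section 3 defines gamblers and proves the estimate for windows. Section 4 contains the main theorem and its corollaries.

## 2 Preliminaries

The base-$k$ expansion of $n\in\mathbb Z^+$ is $\langle n\rangle\in\Sigma_k^*$, and $|w|$ is the length of a string $w$. We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance from $\theta$ to $\mathbb Z$. Logarithms are natural unless a base is shown.

A divisor $d$ of $n$ is *unitary* if $\gcd(d,n/d)=1$. The *components* of $n$ are the prime powers $p^a>1$ that are unitary divisors of $n$. The number of divisors of $n$ is $\tau(n)=n^{o(1)}$, so $\sigma(n)\le n^{1+o(1)}$.

The *additive energy* $\mathcal E(U)$ of a finite subset $U$ of an abelian group is the number of solutions of $u_1+u_2=u_3+u_4$ in $U$. The Shannon entropy of a finitely supported random variable is $\mathcal H(Z)$. We use submodularity in the following form: if $W$ is a function of $W_1$ and also a function of $W_2$, then
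$$\mathcal H(W)+\mathcal H(W_1,W_2)\le\mathcal H(W_1)+\mathcal H(W_2).\tag{2.1}$$

We quote the following results.

**(P1)** (Erdős–Turán; see [19].) If $(\theta_z)_{z\in Z}$ is a finite family in $\mathbb R/\mathbb Z$, $H\ge2$, and $I$ is an arc of length $|I|\ge1/H$, then
$$|\{z\mid\theta_z\in I\}|\ll|I||Z|+(\log H)\max_{1\le h\le H}\Big|\sum_ze(h\theta_z)\Big|.$$

**(P2)** (Balog–Szemerédi–Gowers; see [25].) There is an absolute $C$ such that, if $K\ge2$ and $\mathcal E(U_0)\ge|U_0|^3/K$, then some $U\subseteq U_0$ has $|U|\ge K^{-C}|U_0|$ and $|U-U|\le K^C|U|$.

**(P3)** (Plünnecke–Ruzsa [22].) Finite nonempty subsets of an abelian group satisfy
$$|B_1+\dots+B_j|\le|X|\prod_{i=1}^j\frac{|X+B_i|}{|X|}.$$

**(P4)** (Wirsing [26].) Uniformly in $r$, at most $y^{o(1)}$ integers $a\le y$ have $\sigma(a)/a=r$.

**(P5)** (Huxley [15].) For fixed $\theta\in(7/12,1)$, the interval $(y,y+y^\theta]$ contains $(1+o(1))y^\theta/\log y$ primes.

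**(P6)** (Upper bound sieve; see [14].) For $2\le z\le V\le\sqrt y$, the number of primes $p\le2y$ for which $p+1$ has no prime factor in $(z,V]$ is $\ll y\log z/(\log y\log V)$.

**(P7)** (Green and Tao [12].) A set of primes of positive relative upper density contains arithmetic progressions of every length.

**(P8)** (Jaber, Liu, Lovett, Ostuni, and Sawhney [16].) There is an absolute $c>0$ such that, for large $N$, every subset of $(\mathbb Z/N\mathbb Z)^2$ of density at least $\exp(-(\log N)^c)$ contains points $(i,j)$, $(i+d,j)$, $(i,j+d)$ with $d\ne0$.

## 3 Gamblers and Windows

This section supplies the two halves of the counting argument: gamblers win on few strings, and the windows of $s(n)$ are not concentrated on few strings.

**Definition** ([7]). A *finite-state gambler* $G$ over $\Sigma_k$ has a finite set $Q$ of states, an initial state, a transition function $Q\times\Sigma_k\to Q$, and, for each state $q$, a rational probability measure $\beta(q)$ on $\Sigma_k$. Suppose that $G$ starts in state $q_1$ and reads the symbols of $w=w_1\cdots w_\ell$ in states $q_1,\dots,q_\ell$. For $t\ge0$, its *$t$-capital* is then
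$$k^{t\ell}\prod_{i=1}^{\ell}\beta(q_i)(w_i).$$
The gambler *$t$-succeeds* on a sequence $S$ if its $t$-capital, from the initial state, is unbounded on the prefixes of $S$. The infimum of the $t$ for which some gambler $t$-succeeds on $S$ is $\dim_{\rm FS}(S)$.

Given $G$, let $\Gamma_t(w)$ be the largest $t$-capital on $w$ over all starting states. For $t,t'\in[0,1]$ we have
$$\Gamma_t(uw)\le\Gamma_t(u)\Gamma_t(w),\qquad\Gamma_t(w)\le k^{|w|},\qquad\Gamma_t(w)=k^{(t-t')|w|}\Gamma_{t'}(w).\tag{3.1}$$
The counting bound on which [13] rests takes the following form.

**Observation 3.1.** *At most $|Q|k^{t\ell}$ strings $w$ of length $\ell$ have $\Gamma_t(w)\ge1$.*

*Proof.* For each starting state, the $t$-capitals on the strings of length $\ell$ sum to $k^{t\ell}$. $\square$

We turn to arithmetic. Give $\mathbb Q^2$ coordinatewise ring operations, and let $v(d)=(d,\sigma(d))$. Each $v(d)$ is a unit, and $v(ab)=v(a)v(b)$ when $\gcd(a,b)=1$.

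**Definition.** A set $\mathcal D$ of integers in $[1,D]$ is *$D$-factorable* if each of its elements has a unitary divisor in $[D^{1/400},D^{1/200}]$.

The next proof uses two devices from sum-product theory. One is that the dilations which nearly preserve a set of small doubling behave like a ring [3]. The other is a pigeonhole argument with quotients of differences, as in [10].

**Lemma 3.2.** *There is an absolute $c_0>0$ such that, for large $D$, if $\mathcal D$ is $D$-factorable and $\sigma$ takes no value more than $\sqrt D$ times on $\mathcal D$, then $\mathcal E(v(\mathcal D))\le D^{3-c_0}$.*

*Proof.* Suppose that the energy exceeds $D^{3-c_0}$. Then $|\mathcal D|\ge D^{1-c_0/3}$. Put $L=D^{1/4000}$. If $c_0$ is small enough, (P2) gives $U\subseteq v(\mathcal D)$ with
$$|U|\ge\frac{D\log D}{L},\qquad|U-U|\le L|U|.$$

We first find many dilates of $U$ that overlap $U$. By pigeonholing, there is an integer $Y\in[D^{1/400},D^{1/200}]$ such that at least $D/L$ of the $d$ with $v(d)\in U$ have a unitary divisor in $[Y,2Y)$. Note that $L\le Y^{1/10}$. Let $B=D/Y$. For each integer $a\in[Y,2Y)$, let
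$$F_a=\{b\le B\mid\gcd(a,b)=1,\ v(ab)\in U\}.$$
Then $\sum_a|F_a|\ge YB/L$, so Cauchy–Schwarz gives $\sum_{a,a'}|F_a\cap F_{a'}|\ge Y^2B/L^2$. Hence some $a_0$ has $\sum_a|F_a\cap F_{a_0}|\ge YB/L^2$. The set
$$\mathcal A=\{a\mid|F_a\cap F_{a_0}|\ge B/(2L^2)\}$$
therefore satisfies
$$|\mathcal A|\ge Y/(2L^2)\ge Y^{4/5}/2.\tag{3.2}$$
For $a\in\mathcal A$, put $\xi_a=v(a)/v(a_0)$. If $b\in F_a\cap F_{a_0}$, then $v(ab)=\xi_av(a_0b)$, so
$$|U\cap\xi_aU|\ge\frac{B}{2L^2}\ge\frac{|U|}{2YL^2}.$$

For $\xi\in\mathbb Q^2$, let $T(\xi)=|U+\xi U|/|U|$. Then $T(0)=1$, $T(-1)\le L$, and $T(\xi^{-1})=T(\xi)$ for units $\xi$. Applying (P3) with $X=-U$, $X=U$, $X=\xi U$, and $X=U\cap\xi_aU$, respectively, gives
$$\begin{aligned}T(1)&\le L^2,\\T(\xi+\xi')&\le T(1)T(\xi)T(\xi'),\\T(\xi\xi')&\le T(\xi)T(\xi')\quad\text{if $\xi$ is a unit},\\T(\xi_a)&\le2YL^2\,T(1)^2\le2YL^6.\end{aligned}\tag{3.3}$$

On the other hand, the points of $U$ have distinct first coordinates, and they have at least $|U|/\sqrt D$ distinct second coordinates. Let $U'\subseteq U$ contain one point with each of these second coordinates. For $r\ne0$, each of the sets $U'+(r,0)U$ and $U+(0,r)U'$ has $|U'||U|$ elements. Thus
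$$T(\xi)\ge\sqrt D/L>D^{1/4}\quad\text{if $\xi$ is neither zero nor a unit.}\tag{3.4}$$

Assign *weight* 1 to $\pm1$ and to $\pm\xi_a$ for $a\in\mathcal A$. If $\xi,\xi'$ have weights $i,j$, assign weight $i+j$ to $\xi+\xi'$, to $\xi\xi'$, and, when $\xi'$ is a unit, to $\xi/\xi'$. An element may have several weights, and $-\xi$ has the same weights as $\xi$. By (3.3), elements of weight 1 satisfy
$$T(1)T(\xi)\le2YL^9\le Y^2\le D^{1/100}.$$
Induction on $j$, using (3.3) and (3.4), shows that each element $\xi$ of weight $j\le25$ has $T(1)T(\xi)\le D^{j/100}$ and is zero or a unit. Taking differences, we obtain the following.

$(*)$ *Two elements with the same first coordinate are equal if they have weights summing to at most 25.*

Let $K=\lceil\sqrt{2Y}\rceil$, and let $1\le u\le K$ be an integer. By (3.2), $|\mathcal A|^2>2Y(K+1)$, so the map $(a,a')\mapsto a+ua'$ is not injective on $\mathcal A^2$. Hence $u=(a_1-a_2)/(a_3-a_4)$ for some $a_1,\dots,a_4\in\mathcal A$ with $a_3\neq a_4$. The element $\xi_{a_3}-\xi_{a_4}$ is nonzero and has weight 2, so it is a unit. Thus
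$$\psi_u=\frac{\xi_{a_1}-\xi_{a_2}}{\xi_{a_3}-\xi_{a_4}}$$
has weight 4 and first coordinate $u$. Put $\psi_0=0$, which has weight 2. By $(*)$, $\psi_{u+1}=\psi_u+1$ for $0\le u<K$, so $\psi_u=(u,u)$ for all $u\le K$.

Every positive integer $a<2Y$ equals $u_1K+u_2$ with $0\le u_1,u_2<K$, so $(a,a)$ has a weight of at most 12. For $a\in\mathcal A$, the element $(a,a)/(a_0,a_0)$ thus has a weight of at most 24, and it has the same first coordinate as $\xi_a$. By $(*)$ the two are equal. Hence $\sigma(a)/a=\sigma(a_0)/a_0$ for all $a\in\mathcal A$, which contradicts (3.2) and (P4). $\square$

**Lemma 3.3.** *There is an absolute $c_1>0$ such that, for large $D$, every $D$-factorable $\mathcal D$ and every integer $q>2D$ satisfy*
$$\frac1q\sum_{j=1}^q\ \sup_{\alpha\in\mathbb R}\Big|\sum_{d\in\mathcal D}e\Big(\alpha\sigma(d)+\frac{jd}q\Big)\Big|\le D^{1-c_1}.$$

*Proof.* Let $\mathcal D_1$ be the union of those fibers of $\sigma|_{\mathcal D}$ that have more than $\sqrt D$ elements, and let $\mathcal D_2=\mathcal D\setminus\mathcal D_1$. Let $f_i(\alpha,j)$ be the inner sum restricted to $\mathcal D_i$.

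A trigonometric polynomial $P$ with at most $N$ frequencies has $\sup|P|^2\le N\int_0^1|P|^2$, by Cauchy–Schwarz and Parseval. As functions of $\alpha$, $f_1$ has at most $\sqrt D$ frequencies and $f_2^2$ has at most $D^{1+o(1)}$. Since $q>2D$, orthogonality and Lemma 3.2 give
$$\frac1q\sum_j\sup_\alpha|f_1|^2\le\sqrt D\,|\mathcal D_1|\le D^{3/2},\qquad\frac1q\sum_j\sup_\alpha|f_2|^4\le D^{1+o(1)}\mathcal E(v(\mathcal D_2))\le D^{4-c_0+o(1)}.$$
Hölder's inequality completes the proof. $\square$

For integers composed mainly of large primes we use a standard estimate of Weyl type.

**Lemma 3.4.** *Fix $r\ge1$. Let $F(z_1,\dots,z_r)$ be a real polynomial of degree at most 1 in each variable, in which $z_1\cdots z_r$ has coefficient $\alpha\in(0,\frac12]$. Let $X_1,\dots,X_r$ be positive integers with product $X$ and minimum $X_*$. Then the average $\mu$ of $e(F)$ over the integer points of $\prod_i(X_i,2X_i]$ satisfies*
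$$|\mu|^{2^r}\ll_rX^{o(1)}\Big(\alpha+\frac1{X_*}+\frac1{\alpha X}\Big).$$

*Proof.* For $r=1$, sum the geometric series. For $r\ge2$, apply Cauchy–Schwarz once in each variable. This removes all monomials except the top one. For independent uniform points $z,z'$ of the box, it gives
$$|\mu|^{2^r}\le\mathrm E\,e\Big(\alpha\prod_{i=1}^r(z_i-z_i')\Big)\le\mathrm E\min\Big(1,\frac1{X_1\|\alpha u\|}\Big)^2,\qquad u=\prod_{i=2}^r(z_i-z_i').$$
Let $Y=X/X_1$, so that $|u|\le Y$. The value $u=0$ has probability at most $r/X_*$. By the divisor bound, each other value has probability $\ll_r X^{o(1)}/Y$.

Split $[1,Y]$ into at most $2\alpha Y+1$ runs of at most $\lfloor1/\alpha\rfloor$ consecutive integers. On each run the points $\alpha u$ are $\alpha$-separated modulo 1, so the squared minima sum to $O(1+1/(\alpha X_1))$. Finally,
$$\frac{2\alpha Y+1}Y\Big(1+\frac1{\alpha X_1}\Big)\ll\alpha+\frac1{X_*}+\frac1{\alpha X}.\qquad\square$$

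We can now prove the estimate for windows.

**Lemma 3.5.** *For every $\varepsilon\in(0,1)$ there is $\eta\in(0,\varepsilon]$ such that, as $x\to\infty$,*
$$\big|\{n\le x\mid s(n)\ge qx^\varepsilon,\ s(n)/q\in I\pmod 1\}\big|\le|I|\,x^{1+o(1)},$$
*uniformly for integers $q\ge x^\varepsilon$ and arcs $I$ with $|I|\ge x^{-\eta}$.*

*Proof.* We may assume that $q\le x^{1-\varepsilon+o(1)}$, since otherwise the set is empty. Put $y=x^{\varepsilon/2000}$. We take $\eta\le\varepsilon/4000$, to be reduced further below, and use (P1) with $H=x^\eta$.

The number of $n\le x$ having a nonprime component greater than $y$ is $O(xy^{-1/2})=O(x^{1-\eta})$, so we discard these. For each remaining $n$, let $n_0$ be the product of the components that are at most $y$.

*Case 1: $n_0>x^{\varepsilon/2}$.* Multiplying components of $n_0$ one at a time, we find a unitary divisor $d\in(x^{\varepsilon/2}/y,x^{\varepsilon/2}]$ of $n_0$. Let $D$ be the power of 2 with $D/2<d\le D$, so that $x^{\varepsilon/4}\le D\le2x^{\varepsilon/2}$. There are $O(\log x)$ possibilities for $D$. Fix one.

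Let $\mathcal D$ consist of the integers in $(D/2,D]$ whose components are all at most $y$. Since $y\le D^{1/400}$, the same greedy procedure shows that $\mathcal D$ is $D$-factorable. We have $n=dm$ with $d\in\mathcal D$, $m\le M=\lfloor2x/D\rfloor$, and
$$s(n)=\sigma(d)\sigma(m)-dm.$$
It therefore suffices to count all pairs $(d,m)\in\mathcal D\times[1,M]$ with $(\sigma(d)\sigma(m)-dm)/q\in I$. There are at most $2x$ pairs in total.

For $1\le h\le x^\eta$, put $q'=q/\gcd(h,q)$. Then $2D<x^{\varepsilon-\eta}\le q'\le M$. As $m$ runs through $q'$ consecutive integers, $-hm/q$ runs once through the multiples of $1/q'$ modulo 1. Lemma 3.3 therefore gives
$$\sum_{m\le M}\Big|\sum_{d\in\mathcal D}e\Big(\frac{h\sigma(m)}q\sigma(d)-\frac{hm}qd\Big)\Big|\le2MD^{1-c_1}\ll x^{1-c_1\varepsilon/4}.$$
By (P1), this case contributes at most $|I|x^{1+o(1)}$, provided that $\eta\le c_1\varepsilon/4$.

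*Case 2: $n_0\le x^{\varepsilon/2}$.* Let $p$ be the least prime factor of $n$. Put $m=n_0$ if $n_0>1$, and $m=p$ otherwise. In either case $p\mid m$ and
$$1\le s(m)\le x^{\varepsilon/2+o(1)}.\tag{3.5}$$
Moreover $n=mp_1\cdots p_r$, where the $p_i>y$ are distinct primes not dividing $m$, and $r\le2000/\varepsilon$. Since $s(n)\ge x^{2\varepsilon}>s(m)$, we have $r\ge1$.

Choose powers $X_i$ of 2 with $X_i<p_i\le2X_i$, and let $X=\prod X_i$. From
$$qx^\varepsilon\le s(n)\le\tau(n)\,n/p\le\tau(n)\,s(m)\,p_1\cdots p_r$$
and the definitions, we get
$$s(m)X\ge qx^{\varepsilon/2},\qquad m\le x/X,\qquad X_i\ge y/2.\tag{3.6}$$

Fix $r$, the $X_i$, and $m$ satisfying (3.5) and (3.6). Then $s(n)=F(p_1,\dots,p_r)$, where
$$F(z)=\sigma(m)\prod_i(z_i+1)-m\prod_iz_i.$$
For $1\le h\le x^\eta$, the top coefficient $\alpha=hs(m)/q$ of $hF/q$ satisfies $x^{\varepsilon/2}/X\le\alpha\le x^{-\varepsilon/4}$. By Lemma 3.4, the sum of $e(hF/q)$ over all integer points of $\prod(X_i,2X_i]$ is $O(Xx^{-c_2})$, where $c_2>0$ depends only on $\varepsilon$.

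If $\eta\le c_2$, then (P1) shows that at most $|I|Xx^{o(1)}$ of these points have $F/q\in I$. Summing over $m\le x/X$ and over the $x^{o(1)}$ choices of $r,X_1,\dots,X_r$ gives $|I|x^{1+o(1)}$. $\square$

## 4 Main Theorem

The last part of the main theorem needs two more lemmas. For $t\in\mathbb Q$, let $\pi_t(z_1,z_2)=z_1+tz_2$, and let $\pi_\infty(z_1,z_2)=z_2$. A *Möbius map* is an invertible fractional linear map of $\mathbb Q\cup\{\infty\}$ with rational coefficients.

The first lemma is the basic step of Katz and Tao [17, 18], written in terms of entropy as in [11, 24]. We include a proof because we need it for a projection that does not determine the point.

**Lemma 4.1.** *Let $Z$ be a finitely supported random point of $\mathbb Q^2$, and let $h(t)=\mathcal H(\pi_t(Z))$. Let $t_0,t_1,t_2,t_3\in\mathbb Q\cup\{\infty\}$ be distinct. If a Möbius map fixes $t_0$ and sends $t_i$ to $t_i'$ for $i=1,2,3$, then*
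$$h(t_3')+3\mathcal H(Z)\le2h(t_0)+h(t_1)+h(t_1')+h(t_2)+h(t_2')+h(t_3).$$

*Proof.* The Möbius map lifts to an invertible linear map $\Lambda$ on linear forms, with $\Lambda\pi_{t_i}$ a nonzero multiple of $\pi_{t_i'}$. Scale it so that $\Lambda\pi_{t_0}=\pi_{t_0}$. Let $Z'$ be a copy of $Z$ with $\pi_{t_0}(Z')=\pi_{t_0}(Z)$ that is conditionally independent of $Z$ given this common value. Then
$$J:=\mathcal H(Z,Z')=2\mathcal H(Z)-h(t_0).$$
The linear map $\pi\mapsto\pi(Z)-(\Lambda\pi)(Z')$ annihilates $\pi_{t_0}$. Its values at $\pi_{t_1},\pi_{t_2},\pi_{t_3}$ are therefore nonzero constant multiples of a single random variable $\nu$.

Each of the pairs $(\pi_{t_i}(Z),\pi_{t_i'}(Z'))$, $i=1,2$, determines $\nu$. Together they determine $(Z,Z')$. By (2.1),
$$\mathcal H(\nu)+J\le h(t_1)+h(t_1')+h(t_2)+h(t_2').$$
Each of $(\nu,\pi_{t_3}(Z))$ and $Z'$ determines $\pi_{t_3'}(Z')$. Together they determine $(Z,Z')$, since $Z'$ determines $\pi_{t_0}(Z)$. By (2.1),
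$$h(t_3')+J\le\mathcal H(\nu)+h(t_3)+\mathcal H(Z).$$
Adding the two inequalities proves the lemma. $\square$

**Lemma 4.2.** *Let $\varepsilon>0$, let $y$ be sufficiently large, and let $R\subseteq\{p+1\mid p\text{ prime},\ y<p\le2y\}$ have $|R|\ge\varepsilon y/\log y$.*

1. *$R$ contains a seven-term arithmetic progression.*
2. *There are distinct $P_0,P_1,P_2\in R$ and a Möbius map that fixes $P_0$, sends $P_1$ and $P_2$ into $R$, and sends $\infty$ to $0$.*

*Proof.* If part 1 fails, take counterexamples $R_i$ at scales $y_i$ with $y_{i+1}\ge10y_i$. By (P7), their union contains an eight-term progression. Among its last seven terms, consecutive ratios are less than 2. These terms therefore lie in a single $R_i$, a contradiction.

For part 2, put $z=(\log y)^2$ and $V=\exp((\log\log y)^2)$. By (P6), all but $o(|R|)$ elements of $R$ can be written as $ug$ with $u\in(z,V]$ prime. Fix one such representation for each. Since $g\le3y/z$, the values of $g$ used at most twice account for $o(|R|)$ elements. No $g$ is used more than $V$ times, so at least $|R|/(2V)$ values of $g$ are used three or more times. Hence there are distinct primes $u_0,u_1,u_2\le V$ for which
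$$R'=\{u_0g\mid g\in\mathbb Z^+,\ u_0g,\,u_1g,\,u_2g\in R\}$$
has at least $|R|/(2V^4)$ elements.

Let $b_1=u_2(u_0-u_1)$ and $b_2=u_1(u_0-u_2)$. These are distinct, nonzero, and at most $V^2$ in absolute value. Take a prime $N\in(10V^2y,20V^2y]$. The set of $(i,j)\in(\mathbb Z/N\mathbb Z)^2$ with $b_1i+b_2j\in R'\pmod N$ has density $|R'|/N\ge V^{-7}$. By (P8), there are distinct $P_0,P_1,P_2\in R'$ with
$$b_2(P_1-P_0)\equiv b_1(P_2-P_0)\pmod N.$$
Both sides are less than $N/2$ in absolute value, so they are equal. Thus $P_i-P_0=b_i\lambda$ for $i=1,2$ and some rational $\lambda\ne0$. With $a=u_1u_2\lambda$, the map
$$t\mapsto\frac{aP_0}{a+t-P_0}$$
fixes $P_0$, sends $\infty$ to 0, and sends $P_i$ to $P_0u_i/u_0\in R$ for $i=1,2$. $\square$

**Theorem 4.3** (main theorem). *Let $k\ge2$.*

1. *For every $t\in(0,1)$ there is $\delta=\delta(t)>0$ such that, for every finite-state gambler over $\Sigma_k$ and all sufficiently large $x$, at most $x^{1-\delta}$ composite $n\le x$ have $\Gamma_t(\langle s(n)\rangle)\ge1$.*
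2. *If $A$ is a set of composite numbers with $\dim_\zeta(A)=1$, then $\dim_{\rm FS}(S_k(A))=1$, so $S_k(A)$ is normal.*
3. *For every $\alpha<1$ there is a set $A$ of composite numbers such that $\dim_\zeta(A)>\alpha$ and $S_k(A)$ is not normal.*
4. *For every $\varepsilon>0$ and all sufficiently large $x$, every set $E$ of at least $\varepsilon x$ integers in $[1,x]$ has $|s(E)|\gg_\varepsilon x^{7/13}$. Consequently, $s^{-1}(B)$ has density zero whenever $\mathrm{Dim}_\zeta(B)<7/13$.*

*Proof.* For part 1, put $\rho=(1-t)/2$, $t'=1-\rho$, and $\varepsilon=\rho/14$, and take $\eta$ from Lemma 3.5. Let
$$\ell=\lfloor\eta\log_kx\rfloor,\qquad j_0=\lceil\varepsilon\log_kx\rceil.$$
For $j\in\{j_0,j_0+\ell,j_0+2\ell,\dots\}$, the *window at $j$* of $s(n)$ is the string of its digits with place values $k^{j+\ell-1},\dots,k^j$. Call this window *interior* if $k^{j+\ell}x^\varepsilon\le s(n)$. Only $O(1/\eta)$ values of $j$ give interior windows for any $n\le x$.

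The window at $j$ equals a given string exactly when $s(n)/k^{j+\ell}$ lies modulo 1 in a corresponding arc of length $k^{-\ell}\ge x^{-\eta}$. Apply Lemma 3.5 with $q=k^{j+\ell}$ to each string counted by Observation 3.1. It follows that the number of $n\le x$ for which some interior window $w$ of $s(n)$ has $\Gamma_{t'}(w)\ge1$ is at most
$$|Q|\,k^{t'\ell}\,k^{-\ell}x^{1+o(1)}=x^{1-\rho\eta+o(1)}.\tag{4.1}$$

Let $n\in(\sqrt x,x]$ be composite and not counted in (4.1). Since $s(n)\ge\sqrt n$, the length $L$ of $\langle s(n)\rangle$ exceeds $\frac14\log_kx$. The number of digits outside the interior windows is at most
$$j_0+\ell+\varepsilon\log_kx+1\le3\varepsilon\log_kx+2\le13\varepsilon L.$$
Factoring the capital by (3.1), we get $\Gamma_{t'}(\langle s(n)\rangle)\le k^{13\varepsilon L}$, whence
$$\Gamma_t(\langle s(n)\rangle)\le k^{(13\varepsilon-\rho)L}<1.$$
Part 1 follows with $\delta=\rho\eta/2$.

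For part 2, fix a gambler and $0<t<t'<1$, and let $\delta=\delta(t')$. Write $A=\{a_1<a_2<\cdots\}$. A prefix of $S_k(A)$ has the form
$$w=\langle s(a_1)\rangle\cdots\langle s(a_j)\rangle u,$$
where $u$ is a prefix of $\langle s(a_{j+1})\rangle$. Put $x=a_{j+1}$. Since $\dim_\zeta(A)=1$, we have $|w|\ge j=x^{1-o(1)}$. By part 1, the string $u$ and the blocks with $\Gamma_{t'}\ge1$ have total length $O(x^{1-\delta}\log x)=o(|w|)$. Hence (3.1) gives
$$\Gamma_t(w)\le k^{(t-t')|w|+o(|w|)}\to0.$$
No gambler $t$-succeeds on $S_k(A)$ for any $t<1$, so $\dim_{\rm FS}(S_k(A))=1$.

For part 3, fix $\theta<1$ greater than both $\alpha$ and $7/12$. Let $A$ consist of the numbers $2p$, where $p$ is an odd prime lying in $(k^j,k^j+k^{\theta j}]$ for some $j$. By (P5), $\dim_\zeta(A)\ge\theta$. For such $p$ and large $j$, the number $s(2p)=p+3$ has $j+1$ digits, and its leading 1 is followed by at least $(1-\theta)j-O(1)$ zeros. For every $r$, the string $0^r$ therefore has lower frequency at least $1-\theta$ in $S_k(A)$. This exceeds $k^{-r}$ when $r$ is large.

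For part 4, we first find many integers $m$ whose multiples by a common set of primes all lie in $E$. Choose $y_0$ so that, for all $y\ge y_0$, Lemma 4.2 holds with $\varepsilon/32$ in place of $\varepsilon$ and $\sum_{y<p\le2y}1/p\ge1/(4\log y)$. Let $y_1=2^Jy_0$ and $W=\sum_{y_0<p\le y_1}1/p$.

Let $\omega^*(n)$ count the primes in $(y_0,y_1]$ that divide $n$ exactly once. By the Chinese remainder theorem, as $x\to\infty$ its mean over $n\le x$ tends to a limit of at least $W-1$, and its variance tends to a limit of at most $W$. Fix $J$, depending only on $\varepsilon$, so large that Chebyshev's inequality gives $\omega^*(n)\ge W/2$ for all but $\varepsilon x/2$ of the $n\le x$, once $x$ is large. Then
$$\sum_{n\in E}\omega^*(n)\ge\varepsilon xW/4.$$
Hence, for some $y\in\{y_0,2y_0,\dots,y_1/2\}$, the sets
$$R_m=\{p+1\mid p\text{ prime},\ y<p\le2y,\ p\nmid m,\ pm\in E\}$$
satisfy
$$\sum_{m\le x/y}|R_m|\ge\frac{\varepsilon x}4\sum_{y<p\le2y}\frac1p\ge\frac{\varepsilon x}{16\log y}.$$
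The sets with $|R_m|\ge\varepsilon y/(32\log y)$ contribute at least half of this lower bound. Since $y=O_\varepsilon(1)$, there are only $O_\varepsilon(1)$ possibilities for $R_m$, each of size $O_\varepsilon(1)$. We thus obtain a set $R$ with $|R|\ge\varepsilon y/(32\log y)$ and a set $\mathcal M$ of $\gg_\varepsilon x$ integers such that $R_m=R$ for all $m\in\mathcal M$.

Let $m$ be uniform on $\mathcal M$, and let $Z=(m,s(m))$. For $p+1\in R$ we have
$$\pi_{p+1}(Z)=m+(p+1)s(m)=s(pm)\in s(E).$$
In the notation of Lemma 4.1, it follows that
$$h(t)\le\log|s(E)|\quad(t\in R),\qquad h(0)=\mathcal H(Z)=\log|\mathcal M|.$$

The Möbius map $t\mapsto6t/(6-t)$ fixes 0 and sends $2,3,6$ to $3,6,\infty$. Conjugate it by an affine map taking $0,\dots,6$ to the progression in Lemma 4.2(1). Lemma 4.1 then gives
$$h(\infty)+3\log|\mathcal M|\le7\log|s(E)|.$$
Next apply Lemma 4.1 to the map in Lemma 4.2(2), with $(t_0,t_1,t_2,t_3)=(P_0,P_1,P_2,\infty)$. This gives
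$$4\log|\mathcal M|\le6\log|s(E)|+h(\infty).$$
Adding the two inequalities yields $|s(E)|^{13}\ge|\mathcal M|^7\gg_\varepsilon x^7$.

If $s^{-1}(B)$ has positive upper density, we may apply this to $E=s^{-1}(B)\cap[1,x]$ for arbitrarily large $x$. Since $s(E)\subseteq B\cap[1,x^{1+o(1)}]$, we conclude that $\mathrm{Dim}_\zeta(B)\ge7/13$. $\square$

We close by recording the consequences for the sequence (1.2) and the bound (1.3).

**Corollary 4.4.** *For every $k\ge2$, the sequence $\langle s(2)\rangle\langle s(3)\rangle\langle s(4)\rangle\cdots$ is normal over $\Sigma_k$.*

*Proof.* By Theorem 4.3(2), the concatenation over composite $n$ is normal. Each prime inserts the single digit 1. Since the primes have density zero, the inserted digits occupy a set of positions of density zero, and they change no limiting frequency. $\square$

**Corollary 4.5.** *For every $k\ge2$ there is $\delta>0$ such that, for all sufficiently large $x$, at most $x^{1-\delta}$ composite $n\le x$ have a digit missing from the base-$k$ expansion of $s(n)$.*

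*Proof.* Fix $t\in(\log_k(k-1),1)$. For each $a\in\Sigma_k$, take the one-state gambler that bets $1/(k-1)$ on every digit other than $a$. Its $t$-capital is at least 1 on every string omitting $a$. Apply Theorem 4.3(1) to these $k$ gamblers, and decrease $\delta$ slightly. $\square$
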